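\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Hk}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[A short proof of the Hankel multiplier theorem]{A short proof of the multivariate H\"ormander theorem for the Hankel transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Hk$ be the Hankel transform of order $\alpha=(\alpha_1,\dots,\alpha_d)$ on $(0,\infty)^d$. For $\alpha_k\ge1/2$, Dziuba\'nski, Preisner and Wr\'obel showed that a H\"ormander-type condition on $m$ makes $f\mapsto\Hk(m\Hk f)$ a Calder\'on--Zygmund operator which is bounded on the atomic Hardy space $H^1$. We give a short proof, valid for all $\alpha_k\ge0$. The weighted bounds for the kernel and for its gradient both come from Plancherel's theorem for a Hankel transform of higher order. The $H^1$ bound follows from the same kernel estimates by H\"older's inequality.
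\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Fix $\alpha=(\alpha_1,\dots,\alpha_d)$ with $\alpha_k>0$. We work on $X=(0,\infty)^d$ with the Euclidean distance, and we put
$$d\nu(x)=d\nu_\alpha(x)=\prod_{k=1}^d x_k^{2\alpha_k}\,dx_k,\qquad Q=\sum_{k=1}^d(2\alpha_k+1).$$
The balls of $X$ satisfy $\nu(B(x,r))\sim\prod_k r(x_k+r)^{2\alpha_k}$, and therefore
\begin{equation}\label{doubling}
\nu(B(x,tr))\le Ct^Q\nu(B(x,r)),\qquad t\ge1.
\end{equation}
We write $\|\cdot\|_p$ for the norm of $L^p(X)=L^p(X,d\nu)$. An \emph{atom} is a function $a$ supported in a ball $B$, with $\|a\|_\infty\le\nu(B)^{-1}$ and $\int a\,d\nu=0$. The Hardy space $H^1(X)$ consists of the sums $f=\sum c_la_l$ of atoms with $\sum|c_l|<\infty$. Its norm is the infimum of $\sum|c_l|$ over such representations.

The Hankel transform of order $\alpha$ is
$$\Hk f(x)=\Hk_\alpha f(x)=\int_Xf(\lambda)E_x(\lambda)\,d\nu(\lambda),\qquad
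E_x(\lambda)=\prod_{k=1}^d\frac{J_{\alpha_k-1/2}(x_k\lambda_k)}{(x_k\lambda_k)^{\alpha_k-1/2}}.$$
The function $E_x(\lambda)$ is bounded and smooth for $x,\lambda\in[0,\infty)^d$, and $E_0$ is a constant $c_\alpha>0$. By Plancherel's theorem \cite[Chapter 8]{T}, $\Hk_\alpha$ is an isometry of $L^2(d\nu_\alpha)$ and is its own inverse. For $y\in X$ and $m\in L^\infty(X)$, the generalized translation and the multiplier operator act on $L^2(X)$ by
$$\tau^yf=\Hk(E_y\Hk f),\qquad \T_mf=\Hk(m\Hk f).$$

As in \cite{DPW}, an operator $T$ bounded on $L^2(X)$ is called a \emph{Calder\'on--Zygmund operator with kernel $K$} if
\begin{equation}\label{horm}
\int_{|x-y|>2|y-y'|}|K(x,y)-K(x,y')|\,d\nu(x)\le C,\qquad y,y'\in X,
\end{equation}
and if, for every $f\in L^2(X)$ with bounded support,
\begin{equation}\label{assoc}
Tf(x)=\int_XK(x,y)f(y)\,d\nu(y)\qquad\text{for a.e. }x\notin\supp f,
\end{equation}
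with an absolutely convergent integral. We use two standard facts about spaces of homogeneous type.
\begin{itemize}
\item[(A)] A Calder\'on--Zygmund operator is of weak type $(1,1)$ and is bounded on $L^p(X)$ for $1<p\le2$. See \cite[Chapter III]{CW1} and \cite[Chapter I, \S5]{St}.
\item[(B)] Let $q>1$. If $b\in L^q(X)$ is supported in a ball $B$ and $\int b\,d\nu=0$, then $\|b\|_{H^1(X)}\le C_q\,\nu(B)^{1-1/q}\|b\|_q$. This is the equivalence of $L^q$-atoms and $L^\infty$-atoms \cite[Theorem A]{CW2}.
\end{itemize}

Let $\F g(\xi)=\int_{\R^d}g(u)e^{-i\langle u,\xi\rangle}du$, and let $W_2^\beta$ be the Sobolev space with norm $\|(1+|\xi|^2)^{\beta/2}\F g\|_{L^2(\R^d)}$. We abbreviate $\lambda^2=(\lambda_1^2,\dots,\lambda_d^2)$. Fix $\eta,\psi\in C_c^\infty(\R^d)$ supported in $\{1/2\le|u|\le2\}$ and such that
$$\sum_{j\in\Z}|\eta(2^{-j}u)|^2>0,\qquad\sum_{j\in\Z}\psi(2^{-j}u)=1,\qquad u\ne0.$$
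We prove the following two theorems.

\begin{thm}\label{thmCZ}
Let $m(\lambda)=n(\lambda^2)$, where $n$ is bounded on $\R^d$ and
\begin{equation}\label{cond}
\sup_{j\in\Z}\|\eta(\cdot)\,n(2^j\cdot)\|_{W_2^\beta}<\infty\qquad\text{for some }\beta>Q/2.
\end{equation}
Put $m_j(\lambda)=\psi(2^{-j}\lambda^2)m(\lambda)$. Then $\T_m$ is a Calder\'on--Zygmund operator with kernel
$$K(x,y)=\sum_{j\in\Z}\tau^y\Hk m_j(x).$$
It is of weak type $(1,1)$ and is bounded on $L^p(X)$ for $1<p<\infty$.
\end{thm}

\begin{thm}\label{thmH}
Under the same assumptions, $\T_m$ extends to a bounded operator on $H^1(X)$.
\end{thm}

\begin{remark}\label{zero}
Both theorems remain true if some of the $\alpha_k$ are equal to $0$.
\end{remark}

For $\alpha_k\ge1/2$ these are the main theorems of Dziuba\'nski, Preisner and Wr\'obel \cite{DPW}. They impose \eqref{cond} for some, equivalently every, non-zero radial $\eta$. Our condition on $\eta$ makes the word ``some'' precise, since a cut-off with very thin support would leave $n$ unrestricted on whole annuli.

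For smaller $\alpha_k$, a remark in \cite{DPW} replaces $W_2^\beta$ by the $L^\infty$ potential space of order $\beta$. That assumption implies \eqref{cond} with any smaller exponent, so it is covered here whenever all $\alpha_k\ge0$. For negative orders the threshold $Q/2$ is too low, in either norm. Indeed, if $d=1$ and $-1/2<\alpha<0$, then $Q/2<1/2$. The local norms of $n(u)=|u|^{is}$ are $O(|s|^{\beta'})$ for every $\beta'>\beta$ as $|s|\to\infty$, whereas the weak type $(1,1)$ norm of $\T_m$ is at least $c|s|^{1/2}$ by \cite[Theorem B]{KP}.

We keep from \cite{DPW} the dyadic scheme and the expansion of the symbol into Gaussians. The scheme is H\"ormander's \cite{Ho}, and was carried out for the one-dimensional Hankel transform, by means of the translations $\tau^y$, in \cite{GS} and \cite{DP}. The three main steps of \cite{DPW} are replaced as follows.
\begin{enumerate}
\item In \cite{DPW} the weighted $L^2$ bound is first proved with a loss of $d/2$ derivatives, which are then recovered by complex interpolation. We absorb the weight into the order of the transform. This gives an exact identity, with no loss and no need for $\alpha_k\ge1/2$.
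\item The regularity of the kernel is obtained there from Hankel convolution and a quoted Lipschitz estimate for the heat kernel. Here it comes from the same identity, with the order raised by one.
\item The $H^1$ bound there requires Gaussian and H\"older estimates for the heat kernel, Uchiyama's maximal characterization of $H^1$, and maximal versions of the kernel estimates. We cut the image of an atom directly into atoms, and need no further kernel estimate.
\end{enumerate}

That fractional differentiation in $\lambda^2$ changes the order of a Hankel transform is classical in one variable. See \cite{SW}, and see \cite{GT} for the use of fractional derivatives in the theory of Hankel multipliers. The corresponding formula for the gradient appears, for radial and multiradial Fourier transforms, in \cite{GrT} and \cite{BGZ}. Section 4 is a variant of the molecular argument of Coifman and Weiss \cite{CW2}. General results of that kind for kernels of weak regularity are in \cite{HYZ}.

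Among later papers, \cite{KP} treats radial symbols for all $\alpha_k>-1/2$ by heat kernel methods. Multipliers for the Dunkl transform are studied in \cite{DH}, and at the threshold of half the homogeneous dimension for all root systems in \cite{CLWW} and \cite{DHL}. These three papers place the Sobolev condition on $m$ rather than on $n$, which is a different hypothesis when $d\ge2$. The last two rely on pointwise bounds for the Dunkl kernel, moment identities and interpolation, and \cite{DHL} also uses Hardy spaces defined by square functions.

\section{Auxiliary estimates}

For a bounded function $g$ on $\R^d$ set
$$S_\alpha g=\Hk_\alpha\big(e^{-|\lambda|^2}g(\lambda^2)\big).$$
For $\gamma\in[0,\infty)^d$ write $x^\gamma=x_1^{\gamma_1}\cdots x_d^{\gamma_d}$, so that $x^{2\gamma}d\nu_\alpha=d\nu_{\alpha+\gamma}$.

\begin{lem}\label{L2}
Let $\beta>d/2$. Suppose that $\gamma\in[0,\infty)^d$ satisfies $\sum_k\gamma_k\le\beta$ and $\alpha_k+\gamma_k\ge1/2$ for all $k$. Then
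$$\|x^\gamma S_\alpha g\|_2+\|x^\gamma\nabla S_\alpha g\|_2\le C\|g\|_{W_2^\beta}.$$
\end{lem}

\textbf{Proof.} Put $\zeta_k=1-i\xi_k$. Since $\|\F g\|_{L^1(\R^d)}\le C\|g\|_{W_2^\beta}$, Fourier inversion gives
$$e^{-|\lambda|^2}g(\lambda^2)=(2\pi)^{-d}\int_{\R^d}\F g(\xi)\prod_ke^{-\zeta_k\lambda_k^2}\,d\xi.$$
By Weber's integral \cite[\S13.3]{W}, for $\operatorname{Re}\zeta>0$ the one-dimensional transform of order $a$ maps $e^{-\zeta\lambda^2}$ to $(2\zeta)^{-a-1/2}e^{-x^2/(4\zeta)}$, with the principal branch of the power. Hence, by Fubini's theorem,
\begin{equation}\label{rep}
S_\alpha g(x)=(2\pi)^{-d}\int_{\R^d}\F g(\xi)\prod_k(2\zeta_k)^{-\alpha_k-1/2}e^{-x_k^2/(4\zeta_k)}\,d\xi.
\end{equation}
In particular $\|S_\alpha g\|_\infty\le C\|g\|_{W_2^\beta}$. By density and Fatou's lemma, it is therefore enough to estimate $\|x^\gamma S_\alpha g\|_2$ for Schwartz functions $g$.

The order $\alpha$ enters \eqref{rep} only through the powers of $2\zeta_k$. So, if the Schwartz function $h$ is defined by $\F h=\prod_k(2\zeta_k)^{\gamma_k}\F g$, then
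$$S_\alpha g=S_{\alpha+\gamma}h.$$
Plancherel's theorem for $\Hk_{\alpha+\gamma}$ and the substitution $u=\lambda^2$ now give
\begin{equation}\label{key}
\begin{split}
\|x^\gamma S_\alpha g\|_2^2&=\int_X|S_{\alpha+\gamma}h|^2\,d\nu_{\alpha+\gamma}\\
&=2^{-d}\int_{(0,\infty)^d}|h(u)|^2\prod_ke^{-2u_k}u_k^{\alpha_k+\gamma_k-1/2}\,du.
\end{split}
\end{equation}
The weight in the last integral is bounded. Moreover $\|h\|_{L^2(\R^d)}\le C\|g\|_{W_2^\beta}$, because $\prod_k|\zeta_k|^{\gamma_k}\le(1+|\xi|^2)^{\beta/2}$. This proves the first bound, for every order allowed in the lemma.

For $g\in W_2^\beta$, differentiating \eqref{rep} gives $\partial_kS_\alpha g=-x_kS_{\alpha+e_k}g$, where $e_k$ is the $k$-th unit vector. Thus
$$\|x^\gamma\partial_kS_\alpha g\|_{L^2(d\nu_\alpha)}=\|x^\gamma S_{\alpha+e_k}g\|_{L^2(d\nu_{\alpha+e_k})},$$
and the second bound is the first one for the orders $\alpha+e_k$. $\square$

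\begin{lem}\label{L1}
If $\beta>Q/2$, then there is $\delta>0$ such that
$$\int_X\big(|S_\alpha g|+|\nabla S_\alpha g|\big)(1+|x|)^\delta\,d\nu\le C\|g\|_{W_2^\beta}.$$
\end{lem}

\textbf{Proof.} Choose $\delta>0$ with $Q/2+2d\delta\le\beta$. Divide $X$ into the $2^d$ boxes $P=I_1\times\dots\times I_d$, where each $I_k$ is $(0,1]$ or $(1,\infty)$. For a given box let
$$\gamma_k=\begin{cases}1/2&\text{if }I_k=(0,1],\\ \alpha_k+1/2+2\delta&\text{if }I_k=(1,\infty).\end{cases}$$
Lemma \ref{L2} applies to this $\gamma$. By the Cauchy--Schwarz inequality, it remains to observe that
$$\int_P(1+|x|)^{2\delta}x^{-2\gamma}\,d\nu\le\prod_k\int_{I_k}(1+s)^{2\delta}s^{2\alpha_k-2\gamma_k}\,ds<\infty.$$
Indeed, the integrand is $O(s^{2\alpha_k-1})$ if $I_k=(0,1]$, and $O(s^{-1-2\delta})$ if $I_k=(1,\infty)$. $\square$

\medskip
The next lemma records two familiar consequences of the product formula for Bessel functions (compare \cite{GS}, \cite{DPW}).

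\begin{lem}\label{transl}
Let $f=\Hk\phi$, where $\phi$ is bounded and has bounded support. Then, for $y,y'\in X$ and $R>0$,
\begin{gather*}
\int_{|x-y|>R}|\tau^yf(x)|\,d\nu(x)\le c_\alpha\int_{|x|>R}|f(x)|\,d\nu(x),\\
\|\tau^yf-\tau^{y'}f\|_1\le c_\alpha|y-y'|\,\|\nabla f\|_1.
\end{gather*}
\end{lem}

\textbf{Proof.} Let $\sigma$ be the probability measure on $(0,\pi)^d$ proportional to $\prod_k(\sin\theta_k)^{2\alpha_k-1}d\theta_k$. Define $z=z(x,y,\theta)$ by $z_k=|x_ke^{i\theta_k}-y_k|$. Gegenbauer's product formula \cite[\S11.41]{W}, applied in each variable, states that $E_x(\lambda)E_y(\lambda)=c_\alpha\int E_z(\lambda)\,d\sigma(\theta)$. Integrating it against $\phi\,d\nu$, we get
\begin{equation}\label{average}
\tau^yf(x)=c_\alpha\int f(z(x,y,\theta))\,d\sigma(\theta).
\end{equation}
In the variables $v_k=x_ke^{i\theta_k}$, the measure $d\sigma\,d\nu$ has density $C\prod_k(\operatorname{Im}v_k)^{2\alpha_k-1}$ on a product of upper half-planes. It is thus invariant under $v\mapsto v-y$. Since $z(x,0,\theta)=x$, every Borel function $F\ge0$ satisfies
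\begin{equation}\label{invariance}
\int_X\int F(z(x,y,\theta))\,d\sigma(\theta)\,d\nu(x)=\int_XF\,d\nu.
\end{equation}

As $|z|\ge|x-y|$, the first estimate follows from \eqref{average} and \eqref{invariance} with $F=|f|\mathbf 1_{\{|\cdot|>R\}}$. Next, $z$ is a $1$-Lipschitz function of $y$. Hence, with $y^s=y+s(y'-y)$,
$$|f(z(x,y,\theta))-f(z(x,y',\theta))|\le|y-y'|\int_0^1|\nabla f|(z(x,y^s,\theta))\,ds.$$
Integrating in $\theta$ and $x$, and using \eqref{invariance} for each $s$, we obtain the second estimate. $\square$

\medskip
Strict positivity of the $\alpha_k$ was needed only in the last two proofs. We now adapt them to the case $\alpha_k\ge0$. This is not used for Theorems \ref{thmCZ} and \ref{thmH} themselves.

\medskip
\textbf{Proof of Remark \ref{zero}.} In Lemma \ref{L1} take $0<\delta<1/4$ with $Q/2+3d\delta\le\beta$, and use $\gamma_k=1/2-\delta$ when $I_k=(0,1]$. The integrals over the $I_k$ are then finite. For the orders $\alpha$ and $\alpha+e_k$, the powers in the weight in \eqref{key} are at least $-\delta$, so the weight lies in $L^{1/(2\delta)}(du)$. By the H\"older and Sobolev inequalities, \eqref{key} is at most
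$$C\|h\|^2_{L^{2/(1-2\delta)}(\R^d)}\le C\|h\|^2_{W_2^{d\delta}}\le C\|g\|^2_{W_2^\beta}.$$
In Lemma \ref{transl}, if $\alpha_k=0$, let $\theta_k$ take the values $0$ and $\pi$ with probability $1/2$ each. The product formula in this variable is the one for cosines, and $v_k=\pm x_k$ carries a multiple of Lebesgue measure on $\R$. So \eqref{average} and \eqref{invariance} still hold, and the rest is unchanged. $\square$

\section{Proof of Theorem \ref{thmCZ}}

Put $t_j=2^{j/2}$ and $g_j(u)=e^{u_1+\dots+u_d}\psi(u)n(2^ju)$. We have
$$\psi=\sum_{|i|\le1}\psi_i\,\eta(2^{-i}\cdot),\qquad\text{where}\quad
\psi_i=\frac{\psi\,\overline{\eta(2^{-i}\cdot)}}{\sum_l|\eta(2^{-l}\cdot)|^2}\in C_c^\infty(\R^d).$$
Fixed dilations and multiplications by $C_c^\infty$ functions are bounded on $W_2^\beta$, so \eqref{cond} gives $\sup_j\|g_j\|_{W_2^\beta}<\infty$. Also $m_j(t_j\lambda)=e^{-|\lambda|^2}g_j(\lambda^2)$, whence
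$$\Hk m_j(x)=t_j^Q\,(S_\alpha g_j)(t_jx).$$
On $L^1(X)\cap L^2(X)$ the operator $\T_{m_j}$ is given by the kernel
$$K_j(x,y)=\tau^y\Hk m_j(x)=\int_Xm_jE_xE_y\,d\nu.$$
Since $\nu(\supp m_j)\le Ct_j^Q$, we have $|K_j|\le Ct_j^Q$. Lemmas \ref{L1} and \ref{transl} yield
\begin{gather}
\int_{|x-y|>R}|K_j(x,y)|\,d\nu(x)\le C(t_jR)^{-\delta},\label{tail}\\
\int_X|K_j(x,y)-K_j(x,y')|\,d\nu(x)\le Ct_j|y-y'|.\label{lip}
\end{gather}

We first check \eqref{assoc}. If $U\subset X$ is bounded and $\operatorname{dist}(y,U)>R>0$, then
$$\sum_j\int_U|K_j(x,y)|\,d\nu(x)\le C\sum_j\min\big\{\nu(U)t_j^Q,\,(t_jR)^{-\delta}\big\}<\infty,$$
uniformly in such $y$. In particular, for each $y$ the series defining $K(x,y)$ converges absolutely for a.e.\ $x$. Now let $f\in L^2(X)$ have bounded support at a positive distance from $U$. By the last bound and Fubini's theorem, the integral $\int K(\cdot,y)f(y)\,d\nu(y)$ converges absolutely a.e.\ on $U$ and is the sum of $\sum_j\T_{m_j}f$ in $L^1(U)$. The same series converges to $\T_mf$ in $L^2(X)$, because $\sum_jm_j=m$ boundedly. This proves \eqref{assoc}.

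Next let $R\ge2|y-y'|>0$. If $|x-y|>R$, then $|x-y'|>R/2$. Therefore \eqref{tail} and \eqref{lip} give
\begin{equation}\label{decay}
\begin{split}
\int_{|x-y|>R}|K(x,y)-K(x,y')|\,d\nu(x)&\le C\sum_j\min\big\{t_j|y-y'|,\,(t_jR)^{-\delta}\big\}\\
&\le C\Big(\frac{|y-y'|}{R}\Big)^{\varepsilon},
\end{split}
\end{equation}
where $\varepsilon=\delta/(1+\delta)$. In the last step we summed two geometric series, split at the value of $t$ for which $t|y-y'|=(tR)^{-\delta}=(|y-y'|/R)^\varepsilon$.

Taking $R=2|y-y'|$ we get \eqref{horm}. By (A), $\T_m$ is of weak type $(1,1)$ and is bounded on $L^p(X)$ for $1<p\le2$. The same holds for $\T_m^*=\T_{\overline m}$, so duality covers $2<p<\infty$. $\square$

\section{Proof of Theorem \ref{thmH}}

It suffices to show that $\|\T_ma\|_{H^1(X)}\le C$ for all atoms $a$. Indeed, an atomic series $f=\sum c_la_l$ converges in $L^1(X)$. By the weak type $(1,1)$ bound, $\sum c_l\T_ma_l$ converges to $\T_mf$ in measure. The uniform bound on atoms then gives $\|\T_mf\|_{H^1(X)}\le C\sum|c_l|$.

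Let $a$ be an atom associated with $B=B(y_0,r)$, and let $b=\T_ma$. Then $\|b\|_2\le C\nu(B)^{-1/2}$. Put $B_i=B(y_0,2^ir)$, $U_1=B_1$, and $U_i=B_i\setminus B_{i-1}$ for $i\ge2$. We claim that
\begin{equation}\label{shell}
\int_{U_i}|b|\,d\nu\le C2^{-i\varepsilon},\qquad i\ge1.
\end{equation}
For $i=1$ this follows from the Cauchy--Schwarz inequality and \eqref{doubling}. For $i\ge2$ it follows from \eqref{decay} with $R=2^{i-1}r$, since
$$b(x)=\int_B\big(K(x,y)-K(x,y_0)\big)a(y)\,d\nu(y)\qquad\text{for a.e. }x\notin B_1.$$

In particular $b\in L^1(X)$, so $\Hk b$ and $\Hk a$ are both continuous on $[0,\infty)^d$. The inequality $|\Hk b|\le\|m\|_\infty|\Hk a|$ holds almost everywhere, hence also at the origin. As $\Hk a(0)=c_\alpha\int a\,d\nu=0$, we conclude that $\int b\,d\nu=0$. Consequently $b=\sum_{i\ge1}b_i$ in $L^1(X)$, where
$$b_i=b\,\mathbf 1_{U_i}-\frac{\mathbf 1_B}{\nu(B)}\int_{U_i}b\,d\nu.$$
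Each $b_i$ is supported in $B_i$ and has integral zero. By \eqref{shell} and \eqref{doubling},
$$\|b_i\|_1\le C2^{-i\varepsilon},\qquad\|b_i\|_2\le C\nu(B)^{-1/2}\le C2^{iQ/2}\nu(B_i)^{-1/2}.$$
Let $s=\varepsilon/(2\varepsilon+Q)$ and define $q\in(1,2)$ by $1/q=1-s/2$. H\"older's inequality gives
$$\|b_i\|_q\le\|b_i\|_1^{1-s}\|b_i\|_2^{s}\le C2^{-i\varepsilon/2}\,\nu(B_i)^{1/q-1}.$$
By (B), $\|b_i\|_{H^1(X)}\le C2^{-i\varepsilon/2}$. Summing over $i$ we obtain $\|b\|_{H^1(X)}\le C$. $\square$

\end{document}
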